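\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem*{maintheorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sOO}{\widetilde{\mathcal{O}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\im}{\mathtt{i}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\av}[1]{|#1|_2}
\newcommand{\fsos}{\texttt{fiveSOS}}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\re}{Re}

\begin{document}

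\title{Nonnegative Univariate Polynomials:\\ five squares, small coefficients, and algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pourchet proved in 1971 that a nonnegative polynomial in $\QQ[x]$ is a sum of five squares in $\QQ[x]$. His proof does not control the coefficients of the squares. We show that, for an integer polynomial of degree $d$ and bitsize $\tau$, they can be chosen of bitsize $\OO(d^2+d\tau)$. To our knowledge, no polynomial bound was known for five squares, or for any other fixed number of them.

The proof is an algorithm, \fsos, that applies to every input. Like the method analysed by Bender, di Dio, and Tsigaridas, it uses a perturbation, here one that is small over $\RR$, large over $\QQ_2$, and of low height. Except for solving $a^2+b^2=-1$ in certain number fields, it runs in expected polynomial time. Under the generalized Riemann hypothesis, the whole algorithm runs in quantum polynomial time.

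We also use the roots in the upper half-plane to write a nonnegative polynomial as a weighted sum of four rational squares. This second algorithm is deterministic, factors no integers, and takes $2^{\OO(d)}\tau^{\OO(1)}$ bit operations.
\end{abstract}

\section{Introduction}

Let $A\in\QQ[x]$ be nonnegative on $\RR$. With real coefficients, two squares are enough to represent $A$. With rational coefficients, which are needed for an exact verification, Landau~\cite{Landau} showed that eight are enough. Pourchet~\cite{Pourchet} obtained the definitive statement
\begin{equation}\label{eq:five}
 A\ge 0 \text{ on } \RR \quad\Leftrightarrow\quad A=s_1^2+\dots+s_5^2 \ \text{ for some } s_1,\dots,s_5\in\QQ[x].
\end{equation}
The polynomial $x^2+7$ needs all five. To use \eqref{eq:five} as a certificate of positivity for $A\in\ZZ[x]$, of degree $d$ and bitsize $\tau$, we have to answer three questions.
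\begin{enumerate}[($\mathsf{Q}_1$)]
\item Is there always an identity \eqref{eq:five} whose bitsize is polynomial in $d$ and $\tau$?
\item Is there a construction of \eqref{eq:five}, other than a blind search, that covers all inputs?
\item Can such an identity be found in polynomial time?
\end{enumerate}

When the number of squares may grow with $d$, the analogous questions are well understood. Chevillard, Harrison, Jolde\c{s}, and Lauter~\cite{CHJL} subtract a small perturbation from $A$, approximate the roots of the result, and let the perturbation absorb the error. They obtain $d+3$ weighted squares. Magron, Safey El Din, and Schweighofer~\cite{MSS} bounded the bitsize of the coefficients by $\sOO(d^2+d\tau)$. Bender, di Dio, and Tsigaridas~\cite{BDT} reached $\sOO(d\tau)$ for square-free $A$, and saved a factor of $d$ in the running time. Their idea is to ask more of the perturbation than positivity: the roots of the perturbed polynomial should be no harder to work with than the roots of $A$.

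Much less is known for a fixed number of squares. Koprowski, Magron, and Vaccon~\cite{KMV} compute six squares, and five if they allow weights or assume a conjecture. They express the cost in terms of number-theoretic subroutines. Cortadellas Ben\'itez, D'Andrea, de Felipe, Hurtado Moreno, and Montoro~\cite{CDFHM} refine the 2-adic part of this method and reach five squares for almost all inputs. Benoist~\cite{Benoist} extends Pourchet's theorem to all curves over number fields, without estimates of heights. We are not aware of a published answer to $(\mathsf{Q}_1)$, even with five replaced by a larger constant.

\paragraph{Our contribution.}
We answer $(\mathsf{Q}_1)$ and $(\mathsf{Q}_2)$ affirmatively (Theorems~\ref{thm:size} and~\ref{thm:time}).

\begin{maintheorem*}[Five squares with small coefficients]
Let $A\in\ZZ[x]$, of degree $d\ge1$ and bitsize $\tau$, be nonnegative on $\RR$. Then
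\[
 \delta^2 A=t_1^2+\dots+t_5^2,
\]
where the positive integer $\delta$ and the polynomials $t_i\in\ZZ[x]$ have bitsize $\OO(d^2+d\tau)$.
\end{maintheorem*}

Thus the optimal number of squares is compatible with the bitsize proved in~\cite{MSS} for $d+3$ weighted squares and, when $\tau\ge d$, with the one in~\cite{BDT}.

Our perturbation, like that of~\cite{BDT}, has to ensure more than positivity, with the height of the roots in place of their separation. We subtract a single square $(g/W)^2$ from $A$ and impose three requirements on the numerator $F$ of the difference:
(i) $F$ is positive on $\RR$;
(ii) $F$ has no root of odd degree over $\QQ_2$;
(iii) $F$ has degree $\OO(d)$ and bitsize $\OO(\tau+d)$.
The first two make $F$ a sum of four squares. The third rules out a perturbation that is uniformly below the minimum of $A$, which would cost about $d\tau$ bits. We build $g$ from $A$ and $A'$, so that it is small wherever $A$ is. This is compatible with (ii) because of a 2-adic inequality (Lemma~\ref{lem:u}). Minkowski's theorem then gives a small solution of a single linear system, from which we read off the five squares.

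Several ingredients are due to others. The plan of subtracting a square so that the rest is locally a sum of four squares is Pourchet's. Denominators and auxiliary $p$-adic points are used for this purpose in~\cite{Benoist}. Newton polygons over $\QQ_2$, powers of $x^2+x+1$, and the reduction to $a^2+b^2=-1$ come from the line of work~\cite{KMV,CDFHM}. That denominators can be removed is Cassels' theorem~\cite{Cassels}; we do it with a Kneser neighbour and the argument behind Harder's theorem on unimodular lattices over $\QQ[x]$. Short vectors are used to split algebras in~\cite{IRS}. The new ingredients are the 2-adic inequality, the low-height perturbation, and the height analysis.

\medskip\noindent\emph{Running time.}
Our answer to $(\mathsf{Q}_3)$ is partial. Under the generalized Riemann hypothesis (GRH), a quantum computer finds five squares in polynomial time (Theorem~\ref{thm:quantum}). We do not obtain a classical polynomial-time algorithm.

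\medskip\noindent\emph{Four weighted squares.}
In~\cite{BDT}, choosing the roots of $A$ in one half-plane singles out the interlacing decomposition of $A$ into two real squares. The same choice yields an exact rational certificate (Theorem~\ref{thm:four}).

\begin{maintheorem*}[Four weighted squares]
For $A$ as above, a deterministic algorithm finds $w_1,w_2\in\QQ_{>0}$ and $s_i\in\QQ[x]$ with $A=w_1(s_1^2+s_2^2)+w_2(s_3^2+s_4^2)$ in $2^{\OO(d)}\tau^{\OO(1)}$ bit operations.
\end{maintheorem*}

\paragraph{Organization}
Section~\ref{sec:steps} lists the steps of \fsos, Section~\ref{sec:analysis} analyses them one by one, and Section~\ref{sec:overall} collects the estimates. Section~\ref{sec:four} treats four weighted squares. The Appendix states the external results that we need.

\paragraph{Notation}
The bitsize of a polynomial is the largest bitsize of its coefficients, and $\sOO$ hides logarithmic factors. We write $\lc(G)$ and $\cM(G)$ for the leading coefficient and the Mahler measure of $G$. The degree of a rational function is the degree of its numerator minus that of its denominator. The degree of a vector is the largest degree of an entry.

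The absolute value on $\overline{\QQ}_2$ is $\av{\cdot}$, with $\av{2}=1/2$. A finite extension of $\QQ_2$ is \emph{odd} if its degree is odd, and $z\in\overline{\QQ}_2$ is \emph{odd} if $\QQ_2(z)$ is. Zero counts as a square. The ring of integers of a field $k$ is $O_k$.

We identify Hamilton's rational quaternions $\HH$ with $\QQ^4$ through the basis $1,\qi,\qj,\qi\qj$. Then $\Nr(Y)=\overline{Y}Y$ is the sum of four squares, and $\re(\overline{Y}Y')$ is the standard inner product. The variable $x$ is central in $\HH[x]$.

\section{The \fsos\ algorithm}

\subsection{The steps of the algorithm}\label{sec:steps}

\noindent\textbf{Input:} $A\in\ZZ[x]$ of degree $d=2m\ge2$ and bitsize $\tau$.

\noindent\emph{Assumptions:} $A$ is square-free and positive on $\RR$. We remove them in Section~\ref{sec:overall}.

\noindent\textbf{Output:} $s_1,\dots,s_5\in\QQ[x]$ with $A=\sum s_i^2$.

\medskip
We may replace $A$ by $A^*=x^dA(1/x)$, which satisfies the same assumptions. In that case we replace each $s_i$ by $x^ms_i(1/x)$ at the end.

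\subsubsection*{[Step 1] Find a polynomial that is 2-adically large where $A$ is a square}
After passing to $A^*$ if necessary, find a monic $u\in\ZZ[x]$, of degree $e\le4d$ with $e\equiv m \pmod 2$, that has the following property. If $z$ is odd, $\av{z}\le1$, and $A(z)$ is a square in $\QQ_2(z)$, then
\begin{equation}\label{eq:u}
 \av{u(z)}\ \ge\ 8^{-e}\max\{\av{A(z)}^4,\ \av{A'(z)}^8\}.
\end{equation}
For even $m$ we take $u=1$.

\subsubsection*{[Step 2] Perturb $A$ by one square}
Put $D=31m$, $\kappa=3e+1$, and $g_0=u\cdot(x^2+x+1)^{(D-e)/2}$. As $A$ and $A'$ are coprime, we can write
\[
 g_0=UA^5+V(A')^{10},\qquad U,V\in\QQ[x],\quad \deg V<5d,\quad \deg U\le D-5d .
\]
Reduce the coefficients of $U$ and $V$ modulo $2^\kappa\ZZ$ to the interval $[0,2^\kappa)$, and call the results $\widetilde U$ and $\widetilde V$. With $\sfb=6\tau+37d+10$, set
\[
 g=\widetilde UA^5+\widetilde V(A')^{10},\qquad W=2^{\sfb}A^4\,(1+x^{11d}),\qquad F=AW^2-g^2 .
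\]
Observe that $\deg W=D-m$ and $W(0)\ne0$.

\subsubsection*{[Step 3] Split the quaternions modulo the factors of $F$}
Write $F=S^2F_1$, where $S,F_1\in\ZZ[x]$ and $F_1$ has no multiple roots. From now on $G$ runs over the primitive irreducible factors of $F_1$ of positive degree. For each $G$ find a \emph{splitting ideal} $I_G$, by which we mean a left ideal of $\HH[x]$ that contains $G$ and has codimension $2\deg G$ over $\QQ$. Find also a quaternion $P_0$ with integer coordinates and $\Nr(P_0)=F_1(0)$.

\subsubsection*{[Step 4] Solve a linear system}
Let $\cU$ be the $\QQ$-vector space of tuples $\omega=(X,Z,C,T)$, with $X,C,T\in\QQ[x]$ and $Z\in\HH[x]$ of degree at most $2D$, such that
\begin{gather}
 Z\in I_G\ \text{ for every } G, \label{eq:sys1}\\
 gX+S\re(Z)=WT, \label{eq:sys2}\\
 \deg(WX+Cg)\le\deg W,\qquad \deg(WZ+CSF_1)\le\deg W+\tfrac12\deg F_1. \label{eq:sys3}
\end{gather}
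Define the linear maps $s:\cU\to\QQ[x]$ and $\mathrm{ev}:\cU\to\QQ\times\HH=\QQ^5$ by
\[
 s(\omega)=T+CA,\qquad
 \mathrm{ev}(\omega)=\Bigl((X+Cg/W)(0),\ \overline{(Z+CSF_1/W)(0)\,P_0^{-1}}\Bigr).
\]
Choose $\omega_1,\dots,\omega_5$ that $\mathrm{ev}$ maps to the standard basis, and return $s_i=s(\omega_i)$.

\subsection{Correctness and bitsize of each step}\label{sec:analysis}

\subsubsection*{[Step 1] Find a polynomial that is 2-adically large where $A$ is a square}

Let $\rho=\sOO(d\tau)$ be the 2-adic valuation of the resultant of $A$ and $A'$. The resultant is a $\ZZ[x]$-combination of the two polynomials, so
\begin{equation}\label{eq:res}
 \max\{\av{A(z)},\av{A'(z)}\}\ge2^{-\rho}\qquad\text{whenever }\av{z}\le1 .
\end{equation}
If $m$ is odd, then $u$ has odd degree, so it cannot avoid having an odd root. We put this root where $A$ is not a square, and we make sure that its conjugates do not cluster much more than the roots of $A$.

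\begin{definition}
A \emph{marker} for $A$ consists of an odd field $k$ of degree at most $4d$, a point $z_0\in O_k$, and a radius $0<r\le1$, such that:
\begin{enumerate}[\rm(M1)]
\item $A(z_0)$ is not a square in $k$;
\item every root $\alpha$ of $A$ satisfies $\av{\alpha-z_0}\ge r/2$;
\item either $r=1$, or the disc $\av{x-z_0}\le r$ contains $n\ge2$ roots of $A$ and contains $\sigma z_0$ for at most $4n$ embeddings $\sigma:k\to\overline{\QQ}_2$.
\end{enumerate}
\end{definition}

\begin{lemma}[Existence of a marker]\label{lem:marker}
If $m$ is odd, then $A$ or $A^*$ has a marker. We can compute it, to any polynomially bounded 2-adic precision, in deterministic polynomial time.
\end{lemma}

\begin{proof}
We use the following fact twice. Let $\pi$ be a uniformizer of a finite extension $k$ of $\QQ_2$. If $B\in O_k[t]$, $t_0\in O_k$, and both $B(t_0)$ and $B'(t_0)$ are units, then
\begin{equation}\label{eq:pi}
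 B(t_0+\pi)/B(t_0)\ \text{ is not a square in } k .
\end{equation}
Indeed, this quotient is $1+\pi\cdot(\text{unit})$, whereas a square that is $1$ modulo $\pi$ is $1$ modulo $\pi^2$.

We descend through a sequence of discs. A \emph{state} consists of an odd field $k$, with uniformizer $\pi$ and valuation $v$ such that $v(\pi)=1$, and of $a,b\in O_k$ with $b\neq 0$. We put $B(t)=A(a+bt)=\sum c_jt^j$ and require that:
\begin{enumerate}[(S1)]
\item the disc $\av{x-a}<\av{b}$ contains exactly $N$ roots of $A$, where $N\equiv2\pmod4$ and $N\,[k:\QQ_2]\le d$;
\item $\av{\sigma a-a}\ge\av{b}$ for each embedding $\sigma\ne\mathrm{id}$ of $k$;
\item $v(c_N)$ is even.
\end{enumerate}
Here $N$ is the first index at which $v(c_j)$ is minimal. The ultrametric inequality and (S2) give, for $z$ in a finite extension of $k$ and an embedding $\sigma$ of that extension,
\begin{equation}\label{eq:fix}
 \av{z-a}<\av{b}\ \text{ and }\ \av{\sigma z-z}<\av{b}\quad\Rightarrow\quad\sigma|_k=\mathrm{id}.
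\end{equation}

\smallskip\noindent\emph{Initialization.}
Let $2^h$ be the largest power of 2 dividing $A$, and let $\bar A$ be the reduction of $2^{-h}A$. Suppose that $h$ is odd or $\bar A'\neq0$. In the unramified field $k$ of degree $d+1$, choose an integer $t_0$ whose residue is not a root of $\bar A$, nor of $\bar A'$ if $\bar A'\ne0$. This is possible because $2^{d+1}>2d$. By the parity of $h$, or by \eqref{eq:pi}, one of $t_0$ and $t_0+2$ gives a marker with $r=1$.

Otherwise $h$ is even and $\bar A=H^2$. If $\deg H$ is odd, then $H$ has an irreducible factor whose degree $f$ and multiplicity $\mu$ are both odd. We get a state with $k$ unramified of degree $f$, $a$ a lift of a root of this factor, $b=1$, and $N=2\mu$. If $\deg H$ is even, then $k=\QQ_2$, $a=0$, $b=1$ is a state for $A^*$, with $N=d-2\deg H$.

\smallskip
Given a state, consider the vertices of the Newton polygon of $B$ with abscissa at most $N$. The first one has abscissa $0$ or $1$, because $A$ is square-free. Call a vertex \emph{good} if both its coordinates are even, and \emph{bad} otherwise. The last vertex, $(N,v(c_N))$, is good.

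\smallskip\noindent\emph{Case 1: there is a bad vertex.}
Let $(n_1,h_1)$ be the rightmost one. The next vertex is good, so its abscissa $n$ is at least 2. Let $-\lambda<0$ be the slope of the edge between them. Exactly $n$ roots of $B$ have valuation at least $\lambda$. Their valuations are infinite or are fractions with denominator at most $n$.

Write $\lambda=p_0/q_0$ in lowest terms, and let $p_1/q_1$ be the next larger fraction with denominator at most $n$. These are Farey neighbours, so $p_1q_0-p_0q_1=1$. Hence the four pairs
\[
 (p,q)=i\,(p_0,q_0)+j\,(p_1,q_1),\qquad i,j\in\{1,2\},
\]
represent all the classes modulo 2. As the vertex is bad, one of them has both $q$ and $qh_1+pn_1$ odd. Moreover, $q\le4n$ and $\lambda<p/q<p_1/q_1\le\lambda+1$.

Put $k'=k(\pi')$ with $\pi'^q=\pi$, $z_0=a+b\pi'^p$, and $r=\av{b}\av{\pi}^\lambda$. The term of index $n_1$ strictly dominates in $B(\pi'^p)$. So the normalized valuation of $A(z_0)$ in $k'$ is the odd number $qh_1+pn_1$, which gives (M1). No root of $B$ has valuation $p/q$, so each root of $A$ is at distance at least $\av{b\pi'^p}\ge r/2$ from $z_0$. The disc of (M3) is $\av{x-a}\le r$. It contains $n$ roots and, by \eqref{eq:fix}, at most $q\le4n$ of the $\sigma z_0$. Finally $[k':\QQ_2]\le4N[k:\QQ_2]\le4d$. We have found a marker.

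\smallskip\noindent\emph{Case 2: all the vertices are good.}
The lengths of the edges are even and add up to $N$. So some edge, starting at $(n_1,h_1)$ say, has length $\ell\equiv2\pmod4$. Its vertical drop is even, so its slope is $-p/q$, in lowest terms, with $q$ odd. Let $R$ be the reduction of
\[
 \sum\nolimits_{j=0}^{\ell/q}c_{n_1+jq}\,\pi^{jp-h_1}\,t^j .
\]
Then $R(0)\ne0$ and $\deg R=\ell/q\equiv2\pmod4$.

Below we choose an unramified extension $k_1/k$ of odd degree $f$, and a unit $\eta\in k_1$ with residue $\bar\eta$. Given these, let $k'=k_1(y)$ with $y^q=\eta\pi^p$. Then $[k':k]=fq$ and
\begin{equation}\label{eq:B1}
 B(yt)=\pi^{h_1}y^{n_1}B_1(t),\qquad\text{where } B_1\in O_{k'}[t] \text{ reduces to } t^{n_1}R(\bar\eta\,t^q).
\end{equation}
The factor $\pi^{h_1}y^{n_1}$ is a square.

Suppose that $R'\ne0$. Take $f=\deg R+1$ and $\bar\eta\ne0$ with $R(\bar\eta)R'(\bar\eta)\ne0$. Since $n_1$ is even and $q$ is odd, $B_1(1)$ and $B_1'(1)$ are units. Let $\pi'$ be a uniformizer of $k'$. By \eqref{eq:pi}, one of $z_0=a+by$ and $z_0=a+by(1+\pi')$ satisfies (M1). With $r=\av{by}$, (M2) holds because $B_1(1)$ is a unit. The disc of (M3) contains $n=n_1+\ell\ge2$ roots and, by \eqref{eq:fix}, at most $fq=\ell+q\le2n$ of the $\sigma z_0$. As $[k':\QQ_2]\le2d$, we have a marker.

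Suppose that $R'=0$. Then $R$ is the square of a polynomial of odd degree. So $R$ has an irreducible factor of odd degree $f$ and multiplicity $2\mu$, with $\mu$ odd. Let $\bar\eta$ be a root of this factor. We claim that $k'$, $a'=a+by$, and $b'=by$ form a state with $N'=2\mu$.

The reduction of $B_1(1+t)$ vanishes to order exactly $2\mu$ at $t=0$, and $2\mu fq\le\ell\le N$. Together with \eqref{eq:B1}, this gives (S1) and (S3). For (S2), let $\av{\sigma a'-a'}<\av{b'}$. By \eqref{eq:fix}, $\sigma$ fixes $k$, and therefore $\sigma y/y$ has residue 1. So does $\sigma\eta/\eta=(\sigma y/y)^q$. As $\bar\eta$ generates the residue extension, $\sigma$ fixes $k_1$. Then $\sigma y/y$ is a root of unity of odd order with residue 1, so it equals 1, and $\sigma=\mathrm{id}$.

\smallskip\noindent\emph{Termination and cost.}
Each new state multiplies $\av{b}$ by at most $2^{-1/d}$. Its disc contains two distinct roots $\alpha,\alpha'$, so \eqref{eq:res} gives $\av{b}>\av{\alpha-\alpha'}\ge\av{A'(\alpha)}\ge2^{-\rho}$. Hence we reach a marker after at most $d\rho+1$ rounds.

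Since $c_0=A(a)$ and $c_1=bA'(a)$, one of these two has absolute value at least $2^{-2\rho}$. If $\av{c_0}<2^{-4\rho}$, then there is a bad vertex with abscissa 1, and the round does not use $c_0$. In all cases it suffices to know the $c_j$ modulo $2^{4\rho+1}$. So we work with polynomial precision in rings of integers of degree at most $4d$, built from unramified and tame radical extensions. The remaining operations are the construction of finite fields of characteristic 2 and factorization over them. These take deterministic polynomial time.
\end{proof}

\begin{lemma}[The 2-adic inequality]\label{lem:u}
Step 1 can be carried out in deterministic polynomial time.
\end{lemma}

\begin{proof}
Let $m$ be odd and let $(k,z_0,r)$ be a marker. Consider $u=\prod_\sigma(x-\sigma z_0)\in\ZZ_2[x]$, which has odd degree $e=[k:\QQ_2]$. By \eqref{eq:res}, truncating its coefficients modulo $2^{3e+8\rho+1}$ preserves \eqref{eq:u}. So it is enough to prove \eqref{eq:u} for this $u$. Let $z$ be as in Step 1.

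We first show that $\av{z-\sigma z_0}\ge r/8$ for all $\sigma$. If not, we replace $z$ by a conjugate that lies in the disc $\Omega=\{x:\av{x-z_0}<r/8\}$. Let $k_0$ be the fixed field of the stabilizer of $\Omega$ in $\mathrm{Gal}(\overline{\QQ}_2/\QQ_2)$. An automorphism that fixes a point of $\Omega$ stabilizes $\Omega$, so $k_0$ lies in both $k$ and $\QQ_2(z)$. The minimal polynomial of $z$ over $k_0$ thus has odd degree, and all its roots are in $\Omega$. One of these roots, $z'$, has odd degree over $k$.

By (M2), $\av{A(z')/A(z_0)-1}<1/4$, so this quotient is a nonzero square in $k(z')$. As $z'$ is conjugate to $z$, the value $A(z')$ is also a square there. Hence $A(z_0)$ is a square in an extension of $k$ of odd degree, and so in $k$. This contradicts (M1).

If $r=1$, we get $\av{u(z)}\ge8^{-e}$ and we are done. Otherwise, let $\Omega_1,\Omega_2,\dots$ be the distinct conjugates of the disc in (M3). They are disjoint. Put
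\[
 \Delta_j=\max_{x\in\Omega_j}\av{z-x}\le1,\qquad \Pi=\prod\nolimits_j\Delta_j^{\,n}.
\]
If $\sigma z_0\in\Omega_j$, then $\av{z-\sigma z_0}\ge\Delta_j/8$. By (M3), it follows that $\av{u(z)}\ge8^{-e}\Pi^4$. On the other hand, $A$ is the product of the factors $x-\alpha$, for the roots $\alpha\in\bigcup\Omega_j$, and of a polynomial with integral coefficients. Therefore $\av{A(z)}\le\Pi$ and, as $n\ge2$, $\av{A'(z)}\le\prod_j\Delta_j^{\,n-1}\le\Pi^{1/2}$. This proves \eqref{eq:u}.
\end{proof}

\subsubsection*{[Step 2] Perturb $A$ by one square}

We have two descriptions of $g$. Its definition controls its real size. Its 2-adic size is controlled by
\begin{equation}\label{eq:g}
 g=g_0-2^\kappa\bigl(U_1A^5+V_1(A')^{10}\bigr),\qquad U_1,V_1\in\ZZ[x].
\end{equation}
In particular, $g$ has integer coefficients, degree $D$, and an odd leading coefficient.

\begin{lemma}[The perturbed polynomial]\label{lem:F}
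The polynomials $g,W,F\in\ZZ[x]$ have bitsize $\OO(\tau+d)$. The polynomial $F$ has degree $2D$, is positive on $\RR$, and has no odd root in $\overline{\QQ}_2$.
\end{lemma}

\begin{proof}
The bitsizes follow from the definitions, because $\kappa\le12d+1$.

Let $x\in\RR$, $\chi=\max\{1,|x|\}$, and $\Gamma=2^{\tau+4d}\chi^d$. On $[x-1,x+1]$, the functions $A$, $|A'|$, and $|A''|$ are at most $\Gamma$. Taylor's formula gives
\[
 0\le A\bigl(x-A'(x)/\Gamma\bigr)\le A(x)-A'(x)^2/(2\Gamma).
\]
This is Glaeser's inequality $(A')^2\le2\Gamma A$~\cite{Glaeser}. Consequently, at the point $x$,
\begin{align*}
 |g|&\le 2^\kappa\,11d\,\chi^{21d/2}\,\Gamma^{1/2}A^{9/2}+2^\kappa\,5d\,\chi^{5d}\,\Gamma\,(2\Gamma A)^{9/2}\\
 &\le 2^{\kappa+d+8+6(\tau+4d)}\chi^{11d}A^{9/2}\ \le\ 2^{\sfb-1}(1+x^{11d})A^{9/2}.
\end{align*}
So $F\ge\frac34AW^2$ on $\RR$, which gives the positivity and the degree of $F$.

Suppose that $z$ is an odd root of $F$, so that $g(z)^2=A(z)W(z)^2$. If $\av{z}>1$, then the left side has absolute value $\av{z}^{2D}$ and the right side is smaller. Hence $\av{z}\le1$. As $-1$ is not a square in an odd field, $1+z^{11d}\ne0$. So either $A(z)=0$ or $W(z)\ne0$, and in both cases $A(z)$ is a square in $\QQ_2(z)$.

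The residue field of $\QQ_2(z)$ does not contain $\mathbb{F}_4$, so $\av{z^2+z+1}=1$. Let $\nu>0$ be the maximum in \eqref{eq:u}. Then $\av{g_0(z)}\ge8^{-e}\nu>2^{-\kappa}\nu$, and \eqref{eq:g} gives $\av{g(z)}>2^{-\kappa}\nu$. But
$\av{g(z)}=\av{A(z)}^{1/2}\av{W(z)}\le2^{-\sfb}\av{A(z)}^{9/2}\le2^{-\kappa}\nu$,
a contradiction.
\end{proof}

\subsubsection*{[Step 3] Split the quaternions modulo the factors of $F$}

By Mignotte's bound, $S$ and $F_1$ have bitsize $\OO(\tau+d)$. Let $K=\QQ[x]/(G)$. By Lemma~\ref{lem:F}, $K$ has no real place, and its completions above 2 have even degree. Hence $\HH\otimes K\cong M_2(K)$ by Theorem~\ref{thm:split}. The splitting ideals are the preimages of the minimal left ideals of this algebra.

\begin{lemma}\label{lem:gen}
For any choice of splitting ideals, $\bigcap_GI_G=\HH[x]P$, where $P$ is monic and $\Nr(P)=F_1/\lc(F_1)$.
\end{lemma}

\begin{proof}
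Since $\HH$ is a division algebra, Euclidean division shows that the intersection has a monic generator $P$. Its codimension is $4\deg P$, and it is also $2\deg F_1$ by the Chinese remainder theorem. Modulo each $G$, the element $P$ lies in a proper left ideal, so it is not invertible and $G$ divides $\Nr(P)$. We conclude by comparing degrees.
\end{proof}

There are infinitely many splitting ideals, and we need a small one. The height $\Ht(\cV)$ of a subspace $\cV\subseteq\QQ^N$ is the covolume of the lattice $\cV\cap\ZZ^N$; see Lemma~\ref{lem:ht}.

\begin{lemma}[A splitting ideal of small height]\label{lem:ideal}
Let $n=\deg G$. There is a splitting ideal $I_G$ such that, for every $E\ge n$, its elements of degree at most $E$ form a subspace of $\QQ^{4(E+1)}$ of height at most $(8n(E+1))^n\,\cM(G)^{2E}$.
\end{lemma}

\begin{proof}
Let $\theta\in K$ be the class of $x$, and let $\HH\otimes K\cong M_2(K)$ act on $K^2$. Summing the translates of $O_K^2$ under the group $Q_8=\{\pm1,\pm\qi,\pm\qj,\pm\qi\qj\}$, we obtain a $Q_8$-stable $O_K$-lattice $\Lambda$. The space $K^2\otimes_\QQ\RR$ is a sum of $n/2$ copies of $\CC^2$, one for each complex place $\sigma$. We give each copy a $Q_8$-invariant Hermitian norm and make the copies orthogonal. By Minkowski's theorem there is a nonzero $v\in\Lambda$ with
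\[
 \|v\|^{2n}\le(2n)^n\covol(\Lambda).
\]
The map $\Phi:\HH[x]\to K^2$, $Z\mapsto Z(\theta)v$, is onto, already in degree less than $n$. Its kernel $I_G$ is a splitting ideal.

Restrict $\Phi$ to degree at most $E$, and write it as a real matrix, using an orthonormal basis of each copy of $\CC^2$. A place $\sigma$ contributes four rows. Each has $4(E+1)$ entries, of absolute value at most $\max\{1,|\sigma\theta|\}^E\|v\|$. By Hadamard's inequality,
\[
 \sqrt{\det(\Phi\Phi^\top)}\le(4(E+1))^n\,\|v\|^{2n}\,\bigl(\cM(G)/|\lc(G)|\bigr)^{2E}.
\]
As $G$ is primitive, the fractional ideal $\mathfrak{a}=O_K+\theta O_K$ has norm $1/|\lc(G)|$. The lattice $\Phi(\ZZ^{4(E+1)})$ lies in $\mathfrak{a}^E\Lambda$, so its covolume is at least $|\lc(G)|^{-2E}\covol(\Lambda)$. The height of the kernel is the quotient of $\sqrt{\det(\Phi\Phi^\top)}$ by this covolume, and the bound follows.
\end{proof}

\subsubsection*{[Step 4] Solve a linear system}

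We could compute $P$ first and remove the denominator $W$ afterwards, but each of the two operations may multiply the bitsize by $d$. The system of Step 4 does both at once, and $P$ appears only in the proof.

\begin{lemma}[Correctness]\label{lem:correct}
For any choice of splitting ideals, the map $\mathrm{ev}$ is onto, and the output of Step 4 satisfies $A=\sum s_i^2$.
\end{lemma}

\begin{proof}
Multiply the generator of Lemma~\ref{lem:gen} on the left by a constant so that $P(0)=P_0$. Then $\Nr(P)=F_1$. The vector $\xi=(g,SP)/W\in\QQ(x)^5$ satisfies $\langle\xi,\xi\rangle=A$, and so it has degree $m$. Consider
\[
 L_0=\{y\in\QQ[x]^5:\langle y,\xi\rangle\in\QQ[x]\},\qquad L=L_0+\QQ[x]\,\xi,\qquad \cV=\{y\in L:\deg y\le0\}.
\]
All inner products of elements of $L$ are polynomials.

We claim that $\dim_\QQ\cV\ge5$. Let $W_0$ be the least common denominator of $\xi$. Both $\QQ[x]^5/L_0$ and $L/L_0$ are isomorphic to $\QQ[x]/(W_0)$: the first through $y\mapsto\langle y,W_0\xi\rangle$, and the second because $C\xi\in L_0$ exactly when $W_0$ divides $C$. Consider the linear map $\QQ(x)^5\to x\,\QQ[x]^5$ that keeps the terms of positive degree in the expansion at infinity. On $\QQ[x]^5$ its index, that is, the dimension of the kernel minus that of the cokernel, is 5. So the index is $5-\deg W_0$ on $L_0$, and 5 again on $L$. The kernel on $L$ is $\cV$, which proves the claim.

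Inner products of elements of $\cV$ are polynomials of degree at most 0, hence constants. Thus $y\mapsto y(0)$ is an isometry from $\cV$ to $\QQ^5$. It is injective, since $\langle y,y\rangle=0$ forces $y=0$, and so it is bijective. The preimages $y_1,\dots,y_5$ of the standard basis form an orthonormal basis of $\QQ(x)^5$. Therefore
\[
 A=\langle\xi,\xi\rangle=\sum\nolimits_{i=1}^5\langle y_i,\xi\rangle^2 .
\]

It remains to relate $\cV$ to $\cU$. Condition \eqref{eq:sys1} says that $Z=\overline{Y}P$ for a unique $Y\in\HH[x]$. Then \eqref{eq:sys2} says that $\langle(X,Y),\xi\rangle=T$, so that $(X,Y)\in L_0$. Put $y=(X,Y)+C\xi$. Its first component is $X+Cg/W$, and its quaternion component $Y'$ satisfies $\overline{Y'}P=Z+CSF_1/W$. Hence \eqref{eq:sys3} says that $\deg y\le0$. So $\omega\mapsto y$ maps $\cU$ to $\cV$, with $\mathrm{ev}(\omega)=y(0)$ and $s(\omega)=\langle y,\xi\rangle$.

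This map is onto. Indeed, as $W\xi\in L_0$, every $y\in\cV$ can be written as $(X,Y)+C\xi$ with $(X,Y)\in L_0$ and $\deg C<\deg W$. Then $X$ and $Y$ have degree at most $D$, and $Z$ and $T$ have degree at most $2D$.
\end{proof}

\subsection{Overall estimates}\label{sec:overall}

The assumptions on the input are harmless. A nonzero nonnegative $A\in\ZZ[x]$ factors, in polynomial time, as $S_0^2A_1$, where $S_0,A_1\in\ZZ[x]$ and $A_1$ has no multiple roots. Then $A_1$ is positive on $\RR$, and both factors have bitsize $\OO(\tau+d)$. We decompose $A_1$ and multiply the squares by $S_0^2$. If $A_1$ is constant, we use Lagrange's four-square theorem. None of the bounds below is affected.

\begin{theorem}[Bitsize of five squares]\label{thm:size}
Let $A\in\ZZ[x]$, of degree $d\ge1$ and bitsize $\tau$, be nonnegative on $\RR$. Then $\delta^2A=t_1^2+\dots+t_5^2$, where $\delta\in\ZZ_{>0}$ and $t_i\in\ZZ[x]$ have bitsize $\OO(d^2+d\tau)$.
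\end{theorem}

\begin{proof}
Use the ideals of Lemma~\ref{lem:ideal}, with $E=2D=31d$. We have $\sum\deg G\le E$ and $\prod\cM(G)\le\cM(F)=2^{\OO(\tau+d)}$. By Lemma~\ref{lem:ht}, the conditions \eqref{eq:sys1} define a subspace of $\QQ^{7(E+1)}$ of height at most
\[
 (8E(E+1))^E\,\cM(F)^{2E}=2^{\OO(d^2+d\tau)}.
\]
Conditions \eqref{eq:sys2} and \eqref{eq:sys3} add $\OO(d)$ linear equations, with integer coefficients of bitsize $\OO(\tau+d)$. By Lemma~\ref{lem:ht} again, $\Ht(\cU)=2^{\OO(d^2+d\tau)}$, and $\cU$ is spanned by integer vectors of bitsize $\OO(d^2+d\tau)$.

By Lemma~\ref{lem:correct}, five of these vectors have independent images under $\mathrm{ev}$. The images form a $5\times5$ rational matrix of bitsize $\OO(d^2+d\tau)$. Its inverse gives $\omega_1,\dots,\omega_5$, hence $s_1,\dots,s_5$, with a common denominator $\delta$ and within the same bound.
\end{proof}

Checking this certificate takes five polynomial multiplications, that is, $\sOO(d^3+d^2\tau)$ bit operations.

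\begin{theorem}[Complexity of \fsos]\label{thm:time}
Assume an oracle that solves $a^2+b^2=-1$ in a given number field in which a solution exists. Then \fsos\ writes any nonnegative $A\in\ZZ[x]$ as a sum of five squares. It calls the oracle on fields of total degree at most $31d$, defined by polynomials of bitsize $\OO(\tau+d)$. Its expected running time is polynomial in $d$, $\tau$, and the size of the answers.
\end{theorem}

\begin{proof}
Step 1 is covered by Lemma~\ref{lem:u}. Steps 2 and 4 are linear algebra over $\QQ$. In Step 3, we factor $F$ and find $P_0$ using Theorem~\ref{thm:algs}(i) and (ii). If $a^2+b^2=-1$ in $K=\QQ[x]/(G)$, then $1+a\qi+b\qj$ is a nonzero element of norm zero in $\HH\otimes K\cong M_2(K)$. It generates a minimal left ideal, whose preimage in $\HH[x]$ we take as $I_G$. The output is correct by Lemma~\ref{lem:correct}.
\end{proof}

Norm equations can be solved with $S$-units~\cite{Simon}, and Kutas and Montessinos~\cite{KM} use quantum $S$-unit computations to split algebras. We give the short argument for our case, because we need a solution that is written out in full, and not as a product of large powers.

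\begin{theorem}[Quantum complexity]\label{thm:quantum}
Under GRH, a quantum algorithm writes any nonnegative $A\in\ZZ[x]$ as a sum of five squares in $\QQ[x]$, in time polynomial in $d$ and $\tau$.
\end{theorem}

\begin{proof}
We implement the oracle of Theorem~\ref{thm:time} for a field $K$, using Theorem~\ref{thm:algs}. If $x^2+1$ has a root in $K$, we are done. Otherwise let $K'=K(\im)$, with conjugation $y\mapsto\bar y$ over $K$. We know that $y\bar y=-1$ has a solution. Let $\mathcal{S}$ be the set of primes of $K'$ of norm at most $12\ln^2|\Delta_{K'}|$. It is stable under conjugation and generates the class group.

If $\mathfrak{c}$ is the numerator of the ideal $(y)$, then $(y)=\mathfrak{c}/\bar{\mathfrak{c}}$. Write $\mathfrak{c}=\zeta\mathfrak{c}'$, with $\zeta\in K'$ and $\mathfrak{c}'$ supported on $\mathcal{S}$. Then $y\bar\zeta/\zeta$ is an $\mathcal{S}$-unit of norm $-1$.

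Compute generators of the $\mathcal{S}$-units as power products of elements $\gamma_j$ of polynomial size. By the previous paragraph, there is a relation $\prod_j(\gamma_j\bar\gamma_j)^{e_j}=-1$. We find one from the relation lattice of $-1$ and the $\gamma_j\bar\gamma_j$. The product $\gamma$ of the $\gamma_j$ with $e_j$ odd has polynomial size, and $-\gamma\bar\gamma=w^2$ for some $w\in K$. We obtain $w$ by factoring a quadratic polynomial over $K$. Then $\gamma/w=a+b\,\im$ is a solution.
\end{proof}

\section{Four weighted squares and the upper half-plane}\label{sec:four}

If we allow weights, any definite quaternion algebra can take the place of $\HH$. It is then enough to write \emph{some} negative rational number as a sum of two squares modulo $A$, and there is a formula for this.

The decomposition into two interlacing squares in~\cite{BDT} sorts the roots of $A$ by the sign of their imaginary part. This choice of signs is not rational. We take a product over all choices, in the spirit of the half norms of complex multiplication, and arrange that the distinguished choice makes the product negative.

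\begin{theorem}[Four weighted squares]\label{thm:four}
Let $A\in\ZZ[x]$, of degree $d$ and bitsize $\tau$, be nonnegative on $\RR$. We can compute $w_1,w_2\in\QQ_{>0}$ and $s_i\in\QQ[x]$ with $A=w_1(s_1^2+s_2^2)+w_2(s_3^2+s_4^2)$, deterministically, in $2^{\OO(d)}\tau^{\OO(1)}$ bit operations.
\end{theorem}

\begin{proof}
As before, we may assume that $A$ is square-free, positive, and nonconstant. Let $\alpha_1,\dots,\alpha_d\in\CC$ be its roots. Put
\[
 \lambda_\epsilon=-\im\sum\nolimits_j\epsilon_j\alpha_j\quad(\epsilon\in\{\pm1\}^d),\qquad R(T)=\prod\nolimits_\epsilon(T-\lambda_\epsilon).
\]
This product is symmetric in the roots and unchanged under $\im\mapsto-\im$, so $R\in\QQ[T]$.

Let $\beta=\min_j|\mathrm{Im}\,\alpha_j|$. The signs $\epsilon_j=\mathrm{sgn}(\mathrm{Im}\,\alpha_j)$ give the real number $\lambda=\sum_j|\mathrm{Im}\,\alpha_j|$. Any other choice has $\re\lambda_\epsilon\le\lambda-2\beta$. Take a rational $t\in(\lambda-2\beta,\lambda)$. The monic polynomial $R$ has exactly one real root in $[t,\infty)$, and this root is simple. Hence $c=-R(t)>0$.

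Apply the same construction to $A(x)/(x-\alpha_j)$, whose coefficients are polynomials in $\alpha_j$. The result is $R_1(\alpha_j,T)$, for a polynomial $R_1\in\QQ[x,T]$ that does not depend on $j$. Grouping the factors of $R$ according to $\epsilon_j$ gives
\[
 R(t)=R_1(\alpha_j,t+\im\alpha_j)\,R_1(\alpha_j,t-\im\alpha_j).
\]
So, writing $R_1(x,t+\im x)=U+\im V$ with $U,V\in\QQ[x]$, we get
\begin{equation}\label{eq:UV}
 U^2+V^2+c\equiv0\pmod A .
\end{equation}

Let $\mathbb{B}$ be the rational quaternion algebra with $\qi^2=-1$ and $\qj^2=-c$. Its norm form $y_1^2+y_2^2+c\,(y_3^2+y_4^2)$ is definite, so $\mathbb{B}$ is a division algebra. By \eqref{eq:UV}, $U+V\qi+\qj$ is nonzero and has norm zero modulo each irreducible factor of $A$. The proof of Lemma~\ref{lem:gen} shows that the left ideal of $\mathbb{B}[x]$ generated by this element and $A$ has a monic generator $P$ with $A=\lc(A)\Nr(P)$. This is the required identity.

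As for the cost, $2\beta$ is at least the separation of the roots of $A$. So we find $t$, of bitsize $\sOO(d\tau)$, in polynomial time~\cite{MSW}. The identity
\[
 \sum\nolimits_\epsilon\exp(\lambda_\epsilon T)=2^d\exp\Bigl(\sum\nolimits_j\log\cos(\alpha_jT)\Bigr)
\]
expresses the power sums of the $\lambda_\epsilon$ through those of the $\alpha_j$, and Newton's identities then give $R$. The same computation over $\QQ[x]/(A)$ gives $R_1$. This takes $2^{\OO(d)}$ operations on rationals of bitsize $2^{\OO(d)}\tau^{\OO(1)}$. Finally, we obtain $P$ from a linear system of dimension $\OO(d)$.
\end{proof}

For example, $A=x^2+7$ gives $R=T^2(T^2-28)$ and $R_1=T^2+x^2$. With $t=2$, the left side of \eqref{eq:UV} is $4^2+(4x)^2+96=16A$.

\section{Conclusion}

Pourchet's five squares exist with coefficients of bitsize $\OO(d^2+d\tau)$, and one construction covers all nonnegative polynomials. We have not optimized the constants or implemented the algorithms.

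Whether a classical algorithm can find five squares in polynomial time remains open. Reducing \eqref{eq:five} modulo an irreducible $A$ shows that such an algorithm would write $-1$ as a sum of four squares in any totally imaginary number field. It would also be interesting to know whether the term $d\tau$ in the bitsize is necessary.

\begin{thebibliography}{99}\small
\bibitem{Bach} E.~Bach. Explicit bounds for primality testing and related problems. \emph{Math. Comp.}, 55, 1990.
\bibitem{BDT} M.~Bender, P.~di Dio, and E.~Tsigaridas. Positive univariate polynomials: SOS certificates, algorithms, bit complexity, and T-systems. arXiv:2510.01701, 2025.
\bibitem{Benoist} O.~Benoist. The Pythagoras number of fields of transcendence degree 1 over $\QQ$. arXiv:2506.21380, 2025.
\bibitem{BS} J.-F.~Biasse and F.~Song. Efficient quantum algorithms for computing class groups and solving the principal ideal problem in arbitrary degree number fields. In \emph{Proc. SODA}, 2016.
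\bibitem{BL} J.~Buchmann and H.~W.~Lenstra. Approximating rings of integers of number fields. \emph{J. Th\'eor. Nombres Bordeaux}, 6, 1994.
\bibitem{Cassels} J.~W.~S.~Cassels. On the representation of rational functions as sums of squares. \emph{Acta Arith.}, 9, 1964.
\bibitem{CHJL} S.~Chevillard, J.~Harrison, M.~Jolde\c{s}, and C.~Lauter. Efficient and accurate computation of upper bounds of approximation errors. \emph{Theoret. Comput. Sci.}, 412, 2011.
\bibitem{CDFHM} T.~Cortadellas Ben\'itez, C.~D'Andrea, A.~B.~de Felipe, J.~Hurtado Moreno, and M.~E.~Montoro. On the effective Pourchet's theorem. Preprint, 2025.
\bibitem{Ge} G.~Ge. \emph{Algorithms related to multiplicative representations of algebraic numbers}. PhD thesis, University of California, Berkeley, 1993.
\bibitem{Glaeser} G.~Glaeser. Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier}, 13, 1963.
\bibitem{IRS} G.~Ivanyos, L.~R\'onyai, and J.~Schicho. Splitting full matrix algebras over algebraic number fields. \emph{J. Algebra}, 354, 2012.
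\bibitem{KMV} P.~Koprowski, V.~Magron, and T.~Vaccon. Pourchet's theorem in action: decomposing univariate nonnegative polynomials as sums of five squares. In \emph{Proc. ISSAC}, 2023.
\bibitem{KM} P.~Kutas and M.~Montessinos. Efficient computations in central simple algebras using Amitsur cohomology. \emph{J. Algebra}, 2025.
\bibitem{Landau} E.~Landau. \"Uber die Darstellung definiter Funktionen durch Quadrate. \emph{Math. Ann.}, 62, 1906.
\bibitem{Lenstra} A.~K.~Lenstra. Factoring polynomials over algebraic number fields. In \emph{Proc. EUROCAL}, 1983.
\bibitem{MSS} V.~Magron, M.~Safey El Din, and M.~Schweighofer. Algorithms for weighted sum of squares decomposition of non-negative univariate polynomials. \emph{J. Symbolic Comput.}, 93, 2019.
\bibitem{MSW} K.~Mehlhorn, M.~Sagraloff, and P.~Wang. From approximate factorization to root isolation with application to cylindrical algebraic decomposition. \emph{J. Symbolic Comput.}, 66, 2015.
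\bibitem{Pourchet} Y.~Pourchet. Sur la repr\'esentation en somme de carr\'es des polyn\^omes \`a une ind\'etermin\'ee sur un corps de nombres alg\'ebriques. \emph{Acta Arith.}, 19, 1971.
\bibitem{RS} M.~O.~Rabin and J.~O.~Shallit. Randomized algorithms in number theory. \emph{Comm. Pure Appl. Math.}, 39, 1986.
\bibitem{Schmidt} W.~M.~Schmidt. \emph{Diophantine Approximations and Diophantine Equations}. Lecture Notes in Math. 1467, Springer, 1991.
\bibitem{Shor} P.~W.~Shor. Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer. \emph{SIAM J. Comput.}, 26, 1997.
\bibitem{Simon} D.~Simon. Solving norm equations in relative number fields using $S$-units. \emph{Math. Comp.}, 71, 2002.
\bibitem{Voight} J.~Voight. \emph{Quaternion Algebras}. Springer, 2021.
\end{thebibliography}

\appendix
\section{Auxiliary bounds and algorithms}

The height of a rational subspace equals the Euclidean norm of its primitive integer vector of Pl\"ucker coordinates. The last item below is Cramer's rule.

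\begin{lemma}[{\cite[Chapter~I]{Schmidt}}]\label{lem:ht}
Let $\cV,\cV'$ be subspaces of $\QQ^N$.
\begin{enumerate}[\rm(i)]
\item $\Ht(\cV\cap\cV')\le\Ht(\cV)\Ht(\cV')$ and $\Ht(\cV\times\QQ)=\Ht(\cV)$.
\item The hyperplane orthogonal to a nonzero $a\in\ZZ^N$ has height at most $\|a\|$.
\item $\cV$ is spanned by integer vectors whose entries are at most $\Ht(\cV)$ in absolute value.
\end{enumerate}
\end{lemma}

The next statement is the local-global principle for quaternion algebras, applied to $\HH$.

\begin{theorem}[{\cite[Chapters~13 and~14]{Voight}}]\label{thm:split}
For a number field $K$ the following are equivalent: $\HH\otimes K\cong M_2(K)$; $-1$ is a sum of two squares in $K$; $K$ has no real place and all its completions above $2$ have even degree over $\QQ_2$.
\end{theorem}

In the last theorem, a number field is given by a defining polynomial, which is part of the input.

\begin{theorem}\label{thm:algs}
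\begin{enumerate}[\rm(i)]
\item Polynomials over $\QQ$ and over number fields can be factored in deterministic polynomial time~\cite{Lenstra}.
\item A positive integer can be written as a sum of four integer squares in expected polynomial time~\cite{RS}.
\item A basis of the lattice of multiplicative relations among given nonzero elements of a number field can be computed in deterministic polynomial time~\cite{Ge}.
\item The ring of integers of a number field can be computed in quantum polynomial time~\cite{BL,Shor}.
\item Given the ring of integers and a finite set $\mathcal{S}$ of prime ideals, a quantum polynomial-time algorithm computes generators of the $\mathcal{S}$-units. They are returned as power products of polynomially many elements of polynomial size~\cite{BS}.
\item Under GRH, the class group of a number field of discriminant $\Delta$ is generated by the prime ideals of norm at most $12\ln^2|\Delta|$~\cite{Bach}.
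\end{enumerate}
\end{theorem}

\end{document}
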